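\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Eshelby's conjecture for inclusions\\ with imperfect interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We settle the analogue of Eshelby's conjecture for an inclusion which is imperfectly bonded to its matrix. For isotropic phases, in every dimension and for the four standard interface laws of conduction and elasticity, we prove that an inclusion whose interior field is uniform under all uniform loadings is a ball. We show by two families of convex examples that one loading does not suffice in general. In plane elasticity it does suffice, apart from explicit exceptional cases.
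\end{abstract}

\bigskip

\noindent {\footnotesize Mathematics Subject Classification (MSC2020): 35N25, 35R30, 74B05, 74A50.}

\tableofcontents

\section{Introduction}

When an ellipsoidal inclusion is perfectly bonded to a homogeneous matrix, a uniform remote loading induces a uniform field inside it \cite{esh57}. Many explicit formulas for the effective properties of composites and suspensions rest on this fact. Eshelby conjectured that no other shape has this property \cite{esh61}.

The conjecture is called weak when uniformity is required for all loadings, and strong when it is required for a single one. For isotropic media the weak form was proved in \cite{km,liu}. The strong form holds in the plane, in elasticity \cite{send} and in conduction \cite{rs}. In three dimensions it fails in conduction \cite{liu} and is partly open in elasticity \cite{ackl,mort}.

Real interfaces are often imperfect. A cell membrane or a thermal contact resistance makes the potential jump, and a conducting coating makes the flux jump \cite{tr}. The elastic counterparts are the spring interface \cite{hashin} and the surface stress of Gurtin and Murdoch \cite{gm}. Each of these laws introduces a length. The field is then no longer given by volume potentials of the inclusion, and the characterization of ellipsoids used in \cite{km,liu} does not apply.

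Explicit solutions are available for special shapes. In conduction, balls keep the uniformity property \cite{tr}, whereas ellipses lose it \cite{shen}. In elasticity, even disks and balls keep it only for special interface parameters \cite{gao,zm,duan}. In \cite{sg} it is stated that, in the presence of surface stress, only inclusions of constant curvature admit a uniform elastic state. To our knowledge no such converse has been proved for any of the four laws. The difficulty is to rule out a cancellation between the bulk and interface contributions, both of which are nonlocal. More is known about neutral inclusions, which leave the exterior field unperturbed as well \cite{ru,bm,jkls}, but neutrality is a local condition on the boundary. For a single anti-plane loading, non-circular shapes with uniform fields have been found with a variable interface parameter \cite{as} and, numerically, with surface stress \cite{dg}.

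This paper has three goals. We first prove the weak conjecture for constant interface parameters, with balls in place of ellipsoids. Next we treat a single loading in plane elasticity. We end by constructing counterexamples to the strong conjecture.

Let us describe the results. Let $D$ be an inclusion in $\mathbb R^d$, $d\ge2$, with connected $\mathcal C^{2,\eta}$ boundary. No convexity or symmetry is assumed. The interface laws are (\ref{LC}) and (\ref{HC}) in conduction, and (\ref{SP}) and (\ref{GM}) in elasticity. Proposition \ref{proprigid} shows that a suitable exterior vector field is curl free, and that its divergence, which is then constant, gives the mean curvature of $\partial D$. Theorem \ref{thmhydro} deduces that one hydrostatic uniform state which loads the interface forces $D$ to be a ball. Corollary \ref{corsg} proves the statement of \cite{sg} for a constant surface tension. Our main result is Theorem \ref{thmweak}. It states that the field is uniform for all loadings if and only if $D$ is a ball and, in elasticity, the two spring compliances are equal or the surface has no stiffness.

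Theorem \ref{thmplane} shows that in plane elasticity a single loading forces a disk, unless the interior state satisfies one explicit scalar relation or the tangential compliance is twice the normal one. Proposition \ref{propspring} shows that the latter exception is real, in every dimension. Finally, Theorem \ref{thmdisk} provides strictly convex, non-elliptical planar inclusions with a constant contact resistance and a uniform field for one loading. The theorem of \cite{rs} is therefore destroyed by an arbitrarily small resistance.

\section{Governing models}

Let $d\ge2$ and $0<\eta<1$. Let $D\subset\mathbb R^d$ be a bounded domain whose boundary is connected and of class $\mathcal C^{2,\eta}$, and set $D^e=\mathbb R^d\setminus\overline D$. The subscripts $+$ and $-$ indicate traces from $D^e$ and from $D$. We use the following notation:
\begin{itemize}
\item $\nu$ is the outward unit normal and $P=I-\nu\otimes\nu$;
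\item $(\nabla w)_{ij}=\partial_jw_i$, and $e(w)$ is the symmetric part of $\nabla w$;
\item $\nabla_Tw=(\nabla w)P$, $\dv_T$ and $\Delta_T$ are the tangential operators on $\partial D$;
\item $\mathcal W=\nabla_T\nu$ is the Weingarten matrix and $H=\tr\mathcal W$.
\end{itemize}
Recall that $\mathcal W$ is symmetric, that $\mathcal W\nu=0$, and that $\Delta_Tx=\dv_TP=-H\nu$. A matrix is called hydrostatic if it is a multiple of $I$.

\subsection{Conduction}

The inclusion has conductivity $k>0$ and the matrix has conductivity $1$. For a loading $a\in\mathbb R^d$, the potential satisfies
\[
\Delta u=0\quad\text{in } D\cup D^e,\qquad u(x)-a\cdot x=O(|x|^{1-d})\quad\text{as }|x|\to\infty .
\]
A resistive interface, with parameter $\beta>0$, is described by
\begin{equation}\label{LC}
\frac{\partial u}{\partial\nu}\bigg|_+=k\frac{\partial u}{\partial\nu}\bigg|_-,\qquad u|_+-u|_-=\beta\frac{\partial u}{\partial\nu}\bigg|_+ .
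\end{equation}
A conducting interface, with parameter $\alpha>0$, is described by
\begin{equation}\label{HC}
u|_+=u|_-,\qquad \frac{\partial u}{\partial\nu}\bigg|_+-k\frac{\partial u}{\partial\nu}\bigg|_-=-\alpha\Delta_Tu .
\end{equation}

\subsection{Elasticity}

For $i=0,1$, let $\mathbb C_iE=\lambda_i(\tr E)I+2\mu_iE$, with $\mu_i>0$ and $d\lambda_i+2\mu_i>0$. Let $e^*$ be a constant symmetric transformation strain, possibly zero. The stress is $\sigma=\mathbb C_0e(u)$ in $D^e$ and $\sigma=\mathbb C_1(e(u)-e^*)$ in $D$. The loading is a symmetric matrix $A$, and the displacement satisfies
\[
\dv\sigma=0\quad\text{in }D\cup D^e,\qquad u(x)-Ax=O(|x|^{1-d})\quad\text{as }|x|\to\infty .
\]
A spring interface, with normal and tangential compliances $\beta_n,\beta_t>0$, is described by
\begin{equation}\label{SP}
\sigma\nu|_+=\sigma\nu|_-,\qquad u|_+-u|_-=K\sigma\nu,\qquad K=\beta_n\,\nu\otimes\nu+\beta_tP .
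\end{equation}
An interface with surface stress is described by
\begin{equation}\label{GM}
\begin{gathered}
u|_+=u|_-,\qquad \sigma\nu|_+-\sigma\nu|_-=-\dv_T\sigma^s,\\
\sigma^s=\tau P+\lambda_s(\tr e^s)P+2\mu_se^s,\qquad e^s=Pe(u)P .
\end{gathered}
\end{equation}
Here $\tau\in\mathbb R$ is the surface tension, $\lambda_s,\mu_s\ge0$ are the surface moduli, and $(\tau,\lambda_s,\mu_s)\ne(0,0,0)$.

\subsection{Model assumptions}

All the material and interface parameters are constants. Solutions are understood in the variational sense. In each model the quadratic part of the interface energy is nonnegative, so that the solution exists and is unique.

We say that the field is \emph{uniform} if $u$ is affine in $D$. We say that $D$ has the \emph{Eshelby property} if the field is uniform for every loading $a$, respectively for every loading $A$ with $e^*$ fixed.

\section{Forward problem}

In this section we collect the consequences of uniformity for the field in $D^e$.

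\subsection{Expression of the Cauchy data}

Suppose that the field is uniform. Let $u_D$ be the affine function on $\mathbb R^d$ which equals $u$ in $D$, and set
\[
v=u-u_D\quad\text{in }D^e .
\]
In conduction we write $E=\nabla u_D$. In elasticity we write
\[
E=e(u_D),\qquad \Sigma=\mathbb C_1(E-e^*),\qquad G=\Sigma-\mathbb C_0E .
\]

\begin{lem}\label{lemdata}
The function $v$ is harmonic, respectively solves the Lam\'e system of $\mathbb C_0$, in $D^e$. On $\partial D$ it satisfies
\[
\begin{array}{lll}
v=\beta k\,E\cdot\nu,&\quad \partial_\nu v=(k-1)\,E\cdot\nu&\quad\text{for }(\ref{LC}),\\[1mm]
v=0,&\quad \partial_\nu v=(k-1+\alpha H)\,E\cdot\nu&\quad\text{for }(\ref{HC}),\\[1mm]
v=K\Sigma\nu,&\quad (\mathbb C_0e(v))\nu=G\nu&\quad\text{for }(\ref{SP}),\\[1mm]
v=0,&\quad (\mathbb C_0e(v))\nu=G\nu-\dv_T\sigma^s&\quad\text{for }(\ref{GM}),
\end{array}
\]
where $\sigma^s$ is computed from $e^s=PEP$. Moreover, $v$ is of class $\mathcal C^{2,\eta}$ up to $\partial D$, and there is a constant $B$ such that
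\begin{equation}\label{decay}
\nabla v=B+O(|x|^{-d}),\qquad\nabla^2v=O(|x|^{-d-1})\qquad\text{as }|x|\to\infty .
\end{equation}
\end{lem}

\begin{proof}
The boundary values follow by inserting $u_D$ in the interface laws. In each case $v$ has either zero Dirichlet data or Neumann data in $\mathcal C^{1,\eta}$. Its regularity thus follows from Schauder theory \cite{adn}. Interior estimates applied to $u-a\cdot x$, respectively $u-Ax$, give (\ref{decay}).
\end{proof}

\subsection{Range of the interior field}

\begin{lem}\label{lemrange}
If $D$ has the Eshelby property, then every vector, respectively every symmetric matrix, is the interior field $E$ of some loading.
\end{lem}

\begin{proof}
We consider elasticity; the proof for conduction is the same, with constants in place of rigid motions. The map $A\mapsto E$ is affine from the space of symmetric matrices to itself, so it suffices to show that it is injective.

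Suppose that $A$ and $A'$ give the same $E$. The difference of the two displacements is a rigid motion in $D$. By (\ref{SP}) or (\ref{GM}), it has no jump across $\partial D$ and its traction vanishes on both sides. It therefore solves the Lam\'e system of $\mathbb C_0$ in all of $\mathbb R^d$. By analyticity it is a rigid motion everywhere, and $A=A'$.
\end{proof}

\subsection{Expression in complex variables}\label{seccomplex}

We now consider elasticity with $d=2$ and a uniform field. We identify vectors with complex numbers, so that $z=x_1+ix_2$ and $\bar\nu=1/\nu$. If $s$ is the counterclockwise arclength on $\partial D$, then
\begin{equation}\label{dzbar}
dz=i\nu\,ds,\qquad d\bar z=-\nu^{-2}dz .
\end{equation}
A real symmetric matrix $M$ acts by $M\nu=m_0\nu+m_1\bar\nu$, where $m_0=\frac12\tr M$ and $m_1=\frac12(M_{11}-M_{22})+iM_{12}$. The interface enters through a Laurent polynomial with real coefficients,
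\begin{equation}\label{defR}
R(X)=r_{-1}X^{-1}+r_1X+r_3X^3 .
\end{equation}

For (\ref{SP}), choose the axes so that $\Sigma=\mathrm{diag}(\sigma_1,\sigma_2)$. Since
\[
K\xi=\tfrac12(\beta_n+\beta_t)\xi+\tfrac12(\beta_n-\beta_t)\nu^2\bar\xi,\qquad\xi\in\mathbb C,
\]
we have $2\mu_0K\Sigma\nu=R(\nu)$ with
\begin{equation}\label{RSP}
\begin{gathered}
r_{-1}=\frac{\mu_0}2(\beta_n+\beta_t)(\sigma_1-\sigma_2),\qquad
r_3=\frac{\mu_0}2(\beta_n-\beta_t)(\sigma_1-\sigma_2),\\
r_1=\mu_0\beta_n(\sigma_1+\sigma_2).
\end{gathered}
\end{equation}

For (\ref{GM}), choose the axes so that $E=\mathrm{diag}(E_1,E_2)$, and set $m_s=\lambda_s+2\mu_s$. With $T=i\nu$ we have $\sigma^s=\varsigma\,T\otimes T$, where $\varsigma=\tau+m_s\,T\cdot ET$. Hence $\dv_T\sigma^s=i\,\frac{d}{ds}(\varsigma\nu)$, and $\varsigma\nu=R(\nu)$ with
\begin{equation}\label{RGM}
r_{-1}=r_3=-\frac{m_s}4(E_1-E_2),\qquad r_1=\tau+\frac{m_s}2(E_1+E_2).
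\end{equation}

\begin{lem}\label{lemcomplex}
There are a constant $\gamma\in\mathbb C$ and functions $F$, $\tilde F$, $Q$, holomorphic in $D^e$ and of class $\mathcal C^1$ up to $\partial D$, such that $F,\tilde F=O(|z|)$ and $Q=O(1)$ at infinity, and
\begin{equation}\label{two}
F=\gamma\bar z+R(\nu),\qquad \tilde F=Q\,\bar z+R(1/\nu)\qquad\text{on }\partial D .
\end{equation}
\end{lem}

\begin{proof}
Let $\kappa=(\lambda_0+3\mu_0)/(\lambda_0+\mu_0)>1$. The Kolosov--Muskhelishvili formulas \cite{musk} read
\[
2\mu_0v=\kappa\varphi-z\overline{\varphi'}-\overline\psi,\qquad
(\mathbb C_0e(v))\nu=-i\frac d{ds}\big(\varphi+z\overline{\varphi'}+\overline\psi\big).
\]
By (\ref{decay}) the total force on $\partial D$ is zero. Thus $\varphi$ and $\psi$ are single-valued and holomorphic in $D^e$, and they are $O(|z|)$. The function $\varphi'$ is a linear combination of the divergence and the curl of $v$. Hence $\varphi$, $\varphi'$ and $\psi$ are of class $\mathcal C^1$ up to $\partial D$.

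Write $G\nu=g_0\nu+g_1\bar\nu=-i\frac d{ds}(g_0z-g_1\bar z)$. Lemma \ref{lemdata} gives, on $\partial D$,
\begin{equation}\label{km}
\kappa\varphi-z\overline{\varphi'}-\overline\psi=R_1,\qquad
\varphi+z\overline{\varphi'}+\overline\psi=g_0z-g_1\bar z+R_2+c .
\end{equation}
Here $c$ is a constant, and $(R_1,R_2)$ equals $(R(\nu),0)$ for (\ref{SP}) and $(0,R(\nu))$ for (\ref{GM}). The sum of these equations is the first identity in (\ref{two}), with $F=(\kappa+1)\varphi-g_0z-c$ and $\gamma=-g_1$. Its complex conjugate is
\[
(\kappa+1)\overline\varphi=g_0\bar z-\bar g_1z+R(1/\nu)+\bar c .
\]
We insert this in the conjugate of the equation of (\ref{km}) which does not contain $R$. We obtain the second identity in (\ref{two}), with
\[
\begin{array}{lll}
Q=(\kappa+1)\varphi'-\kappa g_0,&\quad\tilde F=-(\kappa+1)\psi-\kappa\bar g_1z+\kappa\bar c&\quad\text{for }(\ref{SP}),\\[1mm]
Q=g_0-\frac{\kappa+1}\kappa\varphi',&\quad\tilde F=\frac{\kappa+1}\kappa\psi+\bar g_1z-\bar c&\quad\text{for }(\ref{GM}).
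\end{array}
\]
\end{proof}

\section{Inverse problem}

The shape of $D$ is now the unknown. We start with hydrostatic states and with the Eshelby property, in any dimension. We then turn to an arbitrary single loading.

\subsection{An overdetermined exterior problem}

The Laplace and Lam\'e systems can be treated together. For real numbers $\theta_1\ge0$ and $\theta_2$ such that $\theta:=\theta_1+\theta_2>-1$, we define
\[
\mathcal Lw=\Delta w+\theta\,\nabla\dv w,\qquad
\mathcal Nw=(\nabla w)\nu+\theta_1(\nabla w)^T\nu+\theta_2(\dv w)\nu .
\]
Conduction corresponds to $\theta_1=\theta_2=0$. Elasticity corresponds to $\theta_1=1$ and $\theta_2=\lambda_0/\mu_0$, in which case $\mu_0\mathcal Nw$ is the traction.

\begin{prop}\label{proprigid}
Let $w\in\mathcal C^2(\overline{D^e};\mathbb R^d)$ satisfy $\mathcal Lw=0$ in $D^e$ and the estimates (\ref{decay}). Suppose that, for some constant $c$, one of the following holds on $\partial D$:
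\[
\text{\rm(a)}\quad w=\nu,\quad\mathcal Nw=c\,\nu;\qquad\qquad
\text{\rm(b)}\quad w=0,\quad\mathcal Nw=(c+H)\,\nu .
\]
Then $D$ is a ball.
\end{prop}

\begin{proof}
Set $\delta=1$ in case (a) and $\delta=0$ in case (b). With $g=(\nabla w)\nu$, we have on $\partial D$
\[
\nabla w=\delta\,\mathcal W+g\otimes\nu,\qquad
\mathcal Nw=g+\big(\theta\,g\cdot\nu+\theta_2\delta H\big)\nu .
\]
Since $\mathcal Nw$ is normal, so is $g$. Therefore $\nabla w$ is symmetric on $\partial D$. From $\dv w=\delta H+g\cdot\nu$ we also get
\begin{equation}\label{divH}
(1+\theta)\dv w=\mathcal Nw\cdot\nu+(1+\theta_1)\delta H=c+(1+\delta\theta_1)H\qquad\text{on }\partial D .
\end{equation}

Fix $i,j$ and let $\omega=\partial_jw_i-\partial_iw_j$. The equation $\mathcal Lw=0$ shows that $\omega$ is harmonic in $D^e$, and we have just seen that it vanishes on $\partial D$. Green's formula and (\ref{decay}) give
\[
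\int_{D^e\cap\{|x|<r\}}|\nabla\omega|^2\,dx=\int_{|x|=r}\omega\,\frac{\partial\omega}{\partial r}\,ds=O(r^{-2}).
\]
Thus $\omega$ is constant, and hence zero, in $D^e$. It follows that $\Delta w=\nabla\dv w$, so that $\mathcal Lw=0$ becomes $(1+\theta)\nabla\dv w=0$. Then $\dv w$ is constant, and by (\ref{divH}) so is $H$. By Alexandrov's theorem \cite{alex}, a compact connected embedded $\mathcal C^2$ hypersurface of constant mean curvature is a sphere.
\end{proof}

For perfect interfaces, the reduction to a hydrostatic interior state appears in \cite{km}, and the divergence and curl of the displacement are exploited in \cite{ackl,mort}, where they are computed inside $D$. Working outside $D$ is what makes the curvature accessible.

\subsection{Determination of the shape from a hydrostatic state}

\begin{thm}\label{thmhydro}
Suppose that the elastic field is uniform for one loading and that $G$ is hydrostatic. For (\ref{SP}), suppose that $\Sigma=pI$ with $p\ne0$. For (\ref{GM}), suppose that $\sigma^s=\varsigma P$ with a constant $\varsigma\neq0$. Then $D$ is a ball.
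\end{thm}

\begin{proof}
We use Lemma \ref{lemdata}. For (\ref{SP}), the field $w=v/(\beta_np)$ satisfies condition (a) of Proposition \ref{proprigid}. For (\ref{GM}) we have $-\dv_T\sigma^s=\varsigma H\nu$, and $w=\mu_0v/\varsigma$ satisfies condition (b).
\end{proof}

For a constant surface tension and equal shear moduli, nothing needs to be assumed about the interior strain.

\begin{cor}\label{corsg}
In (\ref{GM}), let $\tau\ne0$ and $\lambda_s=\mu_s=0$. Let $\mu_1=\mu_0$ and let $e^*$ be hydrostatic. If the field is uniform for one loading, possibly $A=0$, then $D$ is a ball.
\end{cor}

\begin{proof}
We have $\sigma^s=\tau P$, and $G=(\lambda_1-\lambda_0)(\tr E)I-\mathbb C_1e^*$ is hydrostatic for every $E$.
\end{proof}

\subsection{Determination of the shape from all loadings}

\begin{thm}\label{thmweak}
Let $d\ge2$ and, in elasticity, let $e^*$ be hydrostatic, possibly zero.
\begin{itemize}
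\item[{\rm(i)}] For (\ref{LC}) and for (\ref{HC}), $D$ has the Eshelby property if and only if it is a ball.
\item[{\rm(ii)}] For (\ref{SP}), $D$ has the Eshelby property if and only if it is a ball and $\beta_n=\beta_t$.
\item[{\rm(iii)}] For (\ref{GM}), $D$ has the Eshelby property if and only if it is a ball and $\lambda_s=\mu_s=0$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose that $D$ has the Eshelby property. In conduction, Lemma \ref{lemrange} provides $d$ loadings whose interior fields are the vectors of the canonical basis. Let $v_1,\dots,v_d$ be the corresponding functions $v$, and let $\mathbf v=(v_1,\dots,v_d)$. By Lemma \ref{lemdata}, the field $w=\mathbf v/(\beta k)$ satisfies condition (a) of Proposition \ref{proprigid} in the case of (\ref{LC}). In the case of (\ref{HC}), the field $w=\mathbf v/\alpha$ satisfies condition (b). Hence $D$ is a ball.

In elasticity, Lemma \ref{lemrange} provides a loading with $E=tI$ for any $t\in\mathbb R$. Then $\Sigma$ and $G$ are hydrostatic, and
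\[
\sigma^s=\big(\tau+((d-1)\lambda_s+2\mu_s)t\big)P .
\]
The hypotheses of Theorem \ref{thmhydro} hold for all but at most one value of $t$, so that $D$ is again a ball.

It remains to decide when a ball has the Eshelby property. This is done in Appendix \ref{appball}.
\end{proof}

\subsection{Determination of the shape from one loading in the two-dimensional case}

For a general loading the exterior field is not curl free. In the plane we use instead the two identities (\ref{two}) to continue the normal holomorphically to all of $D^e$.

\begin{prop}\label{propplane}
Let $R$ be as in (\ref{defR}), with $r_3=0$ if $r_{-1}=0$. Suppose that
\begin{equation}\label{nd}
R'(X)\text{ and }R'(1/X)\text{ have no common zero in }\mathbb C\setminus\{0\}.
\end{equation}
If there exist $\gamma$, $F$, $\tilde F$, $Q$ as in Lemma \ref{lemcomplex}, then $D$ is a disk and $r_3=0$.
\end{prop}

\begin{proof}
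Let $\Phi$ be a conformal map of $\{|\zeta|>1\}$ onto $D^e$ with $\Phi(\infty)=\infty$. It is of class $\mathcal C^2$ up to the unit circle, where $\Phi'\neq0$ \cite[Chapter 3]{pomm}.

\smallskip
\noindent\emph{Step 1: extension to a collar.} Since $R$ has real coefficients, (\ref{nd}) implies that $R'$ has no zero on the unit circle. We differentiate the first identity of (\ref{two}) along $\partial D$ and use (\ref{dzbar}). With $z(t)=\Phi(e^{it})$, the function $n(t)=\nu(z(t))$ solves
\[
\frac{dn}{dt}=z'(t)\,\frac{F'(z(t))+\gamma n^{-2}}{R'(n)} .
\]
The right-hand side is holomorphic in $n$ near the unit circle. It is continuous in $t$ for $\operatorname{Im}t\le0$ and holomorphic for $\operatorname{Im}t<0$.

For real $t_0$, Picard's iteration gives a solution equal to $n(t_0)$ at $t_0$, continuous on a small closed lower half-disk centered at $t_0$ and holomorphic in its interior. By uniqueness it equals $n$ on the real diameter. A holomorphic function which vanishes continuously on a boundary segment is zero, so these local solutions agree where they overlap. Thus $\nu$ is the boundary value of a holomorphic function $N$, without zeros, in a collar $\mathcal U=\Phi(\{1<|\zeta|<1+\epsilon\})$.

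By (\ref{dzbar}), the form $-N^{-2}dz$ has a single-valued primitive $S$ in $\mathcal U$ with boundary value $\bar z$. The same boundary uniqueness gives, in $\mathcal U$,
\begin{equation}\label{three}
S'=-N^{-2},\qquad F=\gamma S+R(N),\qquad\tilde F=QS+R(1/N).
\end{equation}
Differentiating the last two identities, we obtain
\begin{align}
N^2R'(N)\,N'&=N^2F'+\gamma,\label{ode1}\\
R'(1/N)\,N'&=N^2(Q'S-\tilde F')-Q.\label{ode2}
\end{align}

\smallskip
\noindent\emph{Step 2: extension to $D^e$.} If $\gamma=0$, then $R(N)=F$. If $\gamma\ne0$, eliminating $S$ gives
\[
Q\,R(N)-\gamma R(1/N)=QF-\gamma\tilde F .
\]
This equation for $N$ is not trivial. Otherwise $R(1/X)$ would be proportional to $R(X)$, that is, $R=r_1(X\pm X^{-1})$, which contradicts (\ref{nd}). In both cases $N$ is therefore algebraic over the field of meromorphic functions on $D^e\cup\{\infty\}$. Its Riemann surface $\mathcal X$ over $D^e$ is a connected, finite, possibly branched covering, on which $N$ is meromorphic \cite[\S8]{forster}.

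Let $\mathfrak p\in\mathcal X$ lie over $z_0\in D^e$. We claim that $N$ is finite and the covering is unbranched at $\mathfrak p$. Continue $N$ and $S$ from $\mathcal U$ to $\mathfrak p$ along a path which ends radially and which, before its endpoint, avoids the branch points, zeros and poles. The identities (\ref{three})--(\ref{ode2}) persist along this path. We use Painlev\'e's lemma \cite[Chapter 3]{hille}: if a solution of a first order system tends, along a path ending at $z_0$, to a point where the system is holomorphic, then it is holomorphic at $z_0$. There are three cases.
\begin{itemize}
\item $N\to\infty$. Then $S$ stays bounded, and so do $R(N)$ and $R(1/N)$ by (\ref{three}). This forces $R=0$, which (\ref{nd}) excludes.
\item $N\to n_0\in\mathbb C\setminus\{0\}$. Then $S$ has a finite limit. By (\ref{nd}), at least one of (\ref{ode1}) and (\ref{ode2}) can be solved for $N'$ near $n_0$. Together with $S'=-N^{-2}$ it forms a holomorphic system, so that $N$ is holomorphic at $z_0$.
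\item $N\to0$. If $r_{-1}\ne0$, then $X^2R'(X)$ is a polynomial which does not vanish at $0$, and Painlev\'e's lemma applies to (\ref{ode1}). If $r_{-1}=0$, then $R=r_1X$ with $r_1\ne0$. For $\gamma=0$ the function $N=F/r_1$ is holomorphic. For $\gamma\ne0$ the function $S=(F-r_1N)/\gamma$ is bounded, hence so is $r_1/N=\tilde F-QS$, which is impossible.
\end{itemize}
This proves the claim. The connected unbranched covering $\mathcal X\to D^e$ has a section over $\mathcal U$, and $\mathcal U$ carries the fundamental group of $D^e$. The covering therefore has one sheet. Thus $N$ is holomorphic in $D^e$, and by the algebraic equation it is meromorphic at infinity.

\smallskip
\noindent\emph{Step 3: behavior at infinity.} The normal winds once along $\partial D$. By the argument principle, $N\sim c\,z^{q}$ at infinity, where $c\neq 0$ and $q-1\ge0$ is the number of zeros of $N$ in $D^e$. Hence $S$ stays bounded along a ray going to infinity, and (\ref{three}) shows that $R(N)$ and $R(1/N)$ are $O(|z|)$ there. As $R\ne0$, this forces $r_3=0$ and $q=1$.

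Consequently $N(\Phi(\zeta))/\zeta$ has neither zeros nor poles for $1<|\zeta|\le\infty$, and it has modulus one on the unit circle. It is therefore constant. Since $\nu=\zeta\Phi'/|\Phi'|$ on the circle, the argument of $\Phi'$ is constant there. Then $\Phi'$ is constant and $D$ is a disk.
\end{proof}

\begin{thm}\label{thmplane}
Let $d=2$. Let $e^*$ be arbitrary, and let $\mathbb C_1$ be any positive definite elasticity tensor, not necessarily isotropic. Suppose that the field is uniform for one loading.
\begin{itemize}
\item[{\rm(i)}] For (\ref{SP}), suppose that $\beta_t\ne2\beta_n$ and that the eigenvalues of $\Sigma$ satisfy
\begin{equation}\label{excSP}
\beta_n\,|\sigma_1+\sigma_2|\ne|2\beta_t-\beta_n|\,|\sigma_1-\sigma_2| .
\end{equation}
Then $D$ is a disk, and $\Sigma$ is hydrostatic or $\beta_n=\beta_t$.
\item[{\rm(ii)}] For (\ref{GM}), suppose that the eigenvalues of $E$ satisfy
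\begin{equation}\label{excGM}
(\tau+m_sE_1)(\tau+m_sE_2)\ne0 .
\end{equation}
Then $D$ is a disk, and $E$ is hydrostatic or $\lambda_s=\mu_s=0$.
\end{itemize}
\end{thm}

\begin{proof}
Lemmas \ref{lemdata} and \ref{lemcomplex} do not use the isotropy of $\mathbb C_1$. By (\ref{RSP}) and (\ref{RGM}), each of (\ref{excSP}) and (\ref{excGM}) states that $r_1\ne\pm(3r_3-r_{-1})$.

If $r_{-1}=0$, then $r_3=0$ and $R'=r_1\ne0$, so that (\ref{nd}) holds. Suppose that $r_{-1}\neq0$. The number $3r_3+r_{-1}$ equals $\mu_0(2\beta_n-\beta_t)(\sigma_1-\sigma_2)$ in case (i) and $4r_{-1}$ in case (ii), and thus it is not zero. Since
\[
R'(X)-R'(1/X)=(3r_3+r_{-1})(X^2-X^{-2}),
\]
a common zero would satisfy $X^2=\pm1$. At such a point $R'(X)=r_1\pm(3r_3-r_{-1})\ne0$. Hence (\ref{nd}) holds again. Proposition \ref{propplane} shows that $D$ is a disk and that $r_3=0$, which is the stated alternative.
\end{proof}

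For a constant surface tension, condition (\ref{excGM}) always holds. In that case the strong conjecture is true in the plane without exception.

\subsection{Non-ellipsoidal inclusions with a uniform field}

\subsubsection{Case of the exceptional spring interface}

Let $\beta_t=2\beta_n$. For a symmetric matrix $\Sigma$, set $h(\xi)=\xi\cdot\Sigma\xi/|\xi|$. Then
\begin{equation}\label{gradh}
K\Sigma\nu=\beta_n\big(2\Sigma\nu-(\nu\cdot\Sigma\nu)\nu\big)=\beta_n\nabla h(\nu).
\end{equation}
If $\Sigma$ is close to $I$, then $h$ is the support function of a strictly convex domain $D_\Sigma$ with analytic boundary. The point of $\partial D_\Sigma$ with normal $\nu$ is $\nabla h(\nu)$.

\begin{prop}\label{propspring}
Let $d\ge2$, $\beta_t=2\beta_n$, $e^*=0$, $\mu_1=\mu_0$ and $\lambda_1>\lambda_0$. Let $\Sigma$ be close to $I$ and not hydrostatic. Then a dilate of $D_\Sigma$ has a uniform field for the loading $A=\mathbb C_0^{-1}\Sigma$, and it is not an ellipsoid.
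\end{prop}

\begin{proof}
Since the shear moduli are equal, $(\mathbb C_0^{-1}-\mathbb C_1^{-1})\Sigma=\delta I$ with
\[
\delta=\frac{\tr\Sigma}d\Big(\frac1{d\lambda_0+2\mu_0}-\frac1{d\lambda_1+2\mu_0}\Big)>0 .
\]
Let $D=(\beta_n/\delta)D_\Sigma$. Define $u=(\mathbb C_0^{-1}\Sigma)x$ in $D^e$ and $u=(\mathbb C_1^{-1}\Sigma)x$ in $D$. The stress equals $\Sigma$ on both sides, and the jump of $u$ is $\delta x=\beta_n\nabla h(\nu)$. By (\ref{gradh}), the law (\ref{SP}) holds.

If $D$ were an ellipsoid, it would be centered at $0$ because $h$ is even, and $h^2$ would be a quadratic form. Then $|\xi|^2$ would divide $(\xi\cdot\Sigma\xi)^2$. Thus $\xi\cdot\Sigma\xi$ would vanish on the complex cone $\xi\cdot\xi=0$, and $\Sigma$ would be hydrostatic.
\end{proof}

These inclusions are neutral. For $d=2$ they satisfy (\ref{excSP}), so that the condition $\beta_t\ne2\beta_n$ cannot be removed from Theorem \ref{thmplane}.

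\subsubsection{Case of a perturbed disk}

We now consider (\ref{LC}) with $d=2$ and $k>1$, and we set $\ell=\beta k/(k-1)$. We fix an integer $s\ge1$ and a radius $\rho$ such that
\[
b:=\rho/\ell>s+2 .
\]
Let $X_s$ be the space of real sequences $c=(c_n)_{n\ge1}$ with $\sum n^s|c_n|<\infty$. For small $c\in X_{s+1}$, let $\Phi$ be the odd function defined for $|\zeta|\ge1$ by
\[
\Phi'(\zeta)=\rho\exp\Big(\sum_{n\ge1}c_n\zeta^{-2n}\Big).
\]
Then $\Phi(\zeta)-\rho\zeta$ is $O(1/|\zeta|)$ and is small in $\mathcal C^{s+2}$. Hence $\Phi$ maps $\{|\zeta|>1\}$ conformally onto the exterior of a strictly convex $\mathcal C^{s+2}$ domain $D$. At the point $\Phi(e^{it})$ we have $|\Phi'|=\rho e^{U}$ and $\nu=e^{i(t+V)}$, where
\[
U(t)=\sum_{n\ge1}c_n\cos2nt,\qquad V(t)=-\sum_{n\ge1}c_n\sin2nt .
\]
We introduce the function of $t$
\[
\mathcal F(c)=\frac{\sin(t+V)}{\sin t}\,\big(1+V'-b\,e^U\big).
\]

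\begin{lem}\label{lemF}
If $\mathcal F(c)$ is a constant $C$, then the potential for the loading $a=\big(k+\frac{\beta kC}{2\rho},0\big)$ equals $x_1$ in $D$.
\end{lem}

\begin{proof}
Along $\partial D$ we have $\nu_1=\cos(t+V)$ and $dx_1/dt=-\rho e^U\sin(t+V)$. The hypothesis therefore says that $\nu_1-x_1/\ell-C\cos t$ has zero derivative. This function changes sign under $t\mapsto t+\pi$, so it vanishes.

Let $g=\frac C2\operatorname{Re}(\zeta+1/\zeta)$, where $\zeta=\Phi^{-1}(z)$. The function $g$ is harmonic in $D^e$ and equals $Cx_1/(2\rho)+O(1/|x|)$ at infinity. On $\partial D$ it satisfies $\partial_\nu g=0$ and $g=\nu_1-x_1/\ell$. Set $u=x_1$ in $D$ and $u=kx_1+\beta k\,g$ in $D^e$. Then
\[
\partial_\nu u|_+=k\nu_1,\qquad u|_+-u|_-=(k-1)x_1+\beta k(\nu_1-x_1/\ell)=\beta k\nu_1,
\]
which is (\ref{LC}).
\end{proof}

Let $Y_s$ be the Banach algebra of real series $\sum_{n\ge0}g_n\cos2nt$ with $\sum(1+n)^s|g_n|<\infty$. The identity
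\begin{equation}\label{cot}
\cot t\,\sin2nt=1+2\sum_{m=1}^{n-1}\cos2mt+\cos2nt
\end{equation}
shows that $c\mapsto V\cot t$ is bounded from $X_{s+1}$ to $Y_s$. Moreover,
\[
\frac{\sin(t+V)}{\sin t}=\cos V+(V\cot t)\,\frac{\sin V}V,
\]
where $\cos V$ and $(\sin V)/V$ are entire functions of $V^2\in Y_s$. Hence $\mathcal F:X_{s+1}\to Y_s$ is real analytic, with $\mathcal F(0)=1-b$. Let $\mathcal F_m(c)$ be the coefficient of $\cos2mt$ in $\mathcal F(c)$, and define
\[
\mathcal G:X_{s+1}\to\mathbb R\times X_s,\qquad
\mathcal G(c)=\Big(\sum_{n\ge1}c_n,\ (\mathcal F_m(c))_{m\ge1}\Big).
\]

\begin{lem}\label{lemlin}
The differential $d\mathcal G(0)$ is an isomorphism. All the entries of $c^0=d\mathcal G(0)^{-1}(1,0)$ are positive.
\end{lem}

\begin{proof}
We have $d\mathcal F(0)c=(1-b)V\cot t+V'-bU$. Set $T_m=\sum_{n\ge m}c_n$. By (\ref{cot}), the coefficient of $\cos2mt$ in this function is, for $m\ge1$,
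\begin{equation}\label{rec}
\begin{aligned}
g_m&=2(b-1)T_{m+1}-(2m+1)c_m\\
&=(2m+2b-1)T_{m+1}-(2m+1)T_m .
\end{aligned}
\end{equation}
Define $h_1=1$ and $h_{m+1}=\frac{2m+1}{2m+2b-1}h_m$. Then $h_m$ is a positive multiple of $\Gamma(m+\frac12)/\Gamma(m+b-\frac12)$, and so it is comparable to $m^{1-b}$. Given $T_1\in\mathbb R$ and $g\in X_s$, the unique solution of the recurrence (\ref{rec}) is
\[
T_m=h_m\Big(T_1+\sum_{j<m}\frac{g_j}{(2j+1)h_j}\Big).
\]
Since $b>s+2$, we obtain
\[
\sum_mm^s|T_m|\le C|T_1|+C\sum_jj^{b-2}|g_j|\sum_{m>j}m^{s+1-b}
\le C'\big(|T_1|+\|g\|_{X_s}\big).
\]
In particular $T_m\to0$, so that $T_m$ is indeed the tail sum of $c_m:=T_m-T_{m+1}$. The first line of (\ref{rec}) then bounds $\|c\|_{X_{s+1}}$ by a multiple of $|T_1|+\|g\|_{X_s}$. This proves the first assertion. For $T_1=1$ and $g=0$ we get $c^0_m=h_m-h_{m+1}>0$.
\end{proof}

\begin{thm}\label{thmdisk}
Consider (\ref{LC}) with $d=2$, $k>1$ and $\beta>0$. Let $s\ge1$ be an integer and let $\rho>(s+2)\beta k/(k-1)$. There is a continuous family $(D_\epsilon)_{|\epsilon|<\epsilon_0}$ of strictly convex $\mathcal C^{s+2}$ domains, with $D_0$ the disk of radius $\rho$, such that each $D_\epsilon$ has a nonzero uniform field for one loading. For $\epsilon\ne0$, the domain $D_\epsilon$ is not an ellipse.
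\end{thm}

\begin{proof}
By Lemma \ref{lemlin} and the inverse function theorem, the equation $\mathcal G(c)=(\epsilon,0)$ has a solution $c(\epsilon)=\epsilon c^0+O(\epsilon^2)$ for small $\epsilon$. Then $\mathcal F(c(\epsilon))$ is constant, and Lemma \ref{lemF} applies to the corresponding domain $D_\epsilon$.

If $D_\epsilon$ were an ellipse or a disk, we would have $\Phi(\zeta)=\rho(\zeta+q/\zeta)$ for some $q$, and hence $c_2=-c_1^2/2$. This is impossible for small $\epsilon\ne0$, because $c_1=O(\epsilon)$ and $c_2=\epsilon c_2^0+O(\epsilon^2)$ with $c^0_2>0$.
\end{proof}

\section{Conclusion}

We have determined all the inclusions with the Eshelby property for resistive, conducting, spring and surface-stress interfaces between isotropic phases. However weak the imperfection, only the ball can remain. We have also shown that the strong form of the conjecture is false, in planar conduction and for a spring interface in every dimension, and that it holds in plane elasticity outside explicit exceptional cases.

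Some questions are left open. We have not classified the planar shapes when $\beta_t=2\beta_n$, or when (\ref{excSP}) or (\ref{excGM}) fails. In dimension three, the results for a single elastic loading are limited to Theorem \ref{thmhydro}, Corollary \ref{corsg} and Proposition \ref{propspring}. Anisotropic matrices would also require a different argument.

\appendix
\section{Explicit calculation in the case of a ball}\label{appball}

The facts below are known from the explicit solutions in \cite{tr,gao,zm,duan}. We give a short derivation, valid in any dimension. A change of scale multiplies the interface parameters by positive factors, so we may assume that $D$ is the unit ball.

\paragraph{Conduction.} Take $u=E\cdot x$ in $D$ and $u=a\cdot x+a'\cdot x/|x|^d$ in $D^e$. The interface laws become
\[
\begin{array}{lll}
a+a'=(1+\beta k)E,&\quad a-(d-1)a'=kE&\quad\text{for }(\ref{LC}),\\[1mm]
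a+a'=E,&\quad a-(d-1)a'=(k+(d-1)\alpha)E&\quad\text{for }(\ref{HC}).
\end{array}
\]
Eliminating $a'$ shows that $a$ is a positive multiple of $E$. Both systems are therefore solvable for every $a$.

\paragraph{Elasticity: sufficiency.} Let $\beta_n=\beta_t$, respectively $\lambda_s=\mu_s=0$. For any $E$, the Cauchy data prescribed in Lemma \ref{lemdata} have the form
\[
v=B_1x,\qquad(\mathbb C_0e(v))\nu=B_2\nu,
\]
with symmetric matrices $B_1$ and $B_2$ that are affine in $E$. Let $w$ be the decaying solution of
\[
\dv\big(\mathbb C_0e(w)+(B_2-\mathbb C_0B_1)\chi_D\big)=0\quad\text{in }\mathbb R^d .
\]
By Eshelby's theorem for a perfectly bonded ball \cite{esh57}, $w=Lx$ in $D$ with $L$ symmetric. The field $v=w+(B_1-L)x$ then has the required Cauchy data. Thus $E$ is the uniform field of the loading $A=E+B_1-L$. The affine map $E\mapsto A$ is injective by uniqueness, and hence it is onto.

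\paragraph{Elasticity: necessity.} Suppose that the ball has the Eshelby property. By Lemma \ref{lemrange} we may take $E\ne0$ with $\tr E=0$. Set $Y(x)=x\cdot Ex$. On the unit sphere, $\tr(PEP)=-Y$ and
\[
\dv_T(-YP)=-2Ex+(d+1)Yx,\qquad \dv_T(PEP)=-d\,Ex+(d+1)Yx .
\]
Up to linear functions of $x$, the data of Lemma \ref{lemdata} are therefore $v=q_1Yx$ and $(\mathbb C_0e(v))\nu=q_2Yx$, where
\[
\begin{array}{lll}
q_1=2\mu_1(\beta_n-\beta_t),&\quad q_2=0&\quad\text{for }(\ref{SP}),\\[1mm]
q_1=0,&\quad q_2=-(d+1)(\lambda_s+2\mu_s)&\quad\text{for }(\ref{GM}).
\end{array}
\]

The field $\phi=\nabla(Y|x|^{-d-2})$ is the gradient of a harmonic function, so it solves the Lam\'e system in $D^e$. It is homogeneous of degree $-d-1$. On the unit sphere its traction is $-2\mu_0(d+1)\phi$, and $\phi\cdot x=-d\,Y$. Its components there are spherical harmonics of degree three, and hence are orthogonal to linear functions.

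We apply Betti's formula to $v$ and $\phi$ in $\{1<|x|<r\}$. The contribution of the outer sphere is $O(r^{-2})$, and we obtain
\[
\big(2\mu_0(d+1)q_1+q_2\big)\int_{|x|=1}Y^2\,ds=0 .
\]
This gives $\beta_n=\beta_t$ for (\ref{SP}), and $\lambda_s=\mu_s=0$ for (\ref{GM}).

\end{document}
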